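\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zp}{\mathbb{Z}_+}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\XA}{\bar{X}_A}
\newcommand{\XB}{\bar{X}_B}
\newcommand{\sA}{\bar{\sigma}_A}
\newcommand{\sB}{\bar{\sigma}_B}
\newcommand{\R}{\mathcal{R}}
\newcommand{\WR}{\widetilde{\mathcal{R}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}

\title{A direct construction of topological conjugacies\\ from isomorphisms of Ruelle algebras}
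\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
K. Matsumoto proved that a two-sided topological Markov shift is determined up to topological conjugacy by its asymptotic Ruelle algebra, or by its extended Ruelle algebra, together with the diagonal subalgebra and the canonical action. We give a short proof which does not reconstruct a groupoid from its $C^*$-algebra. One commutator estimate shows that the induced homeomorphism $h$ of shift spaces commutes with the shifts in all large coordinates, and the conjugacy is then the limit of $\sB^{n}\circ h\circ\sA^{-n}$. The proof needs no irreducibility, and it uses only one circle of the torus action. The same limit shows that asymptotically flip conjugate irreducible Smale spaces are flip conjugate.
\end{abstract}

\section{Introduction}

Smale spaces were introduced by D. Ruelle \cite{Ruelle1} as a topological model of hyperbolic dynamics. Ruelle \cite{Ruelle2} and I. F. Putnam \cite{Putnam} attached $C^*$-algebras to their stable, unstable and asymptotic equivalence relations. This paper concerns the recovery of the dynamics from such algebras for the basic examples, the two-sided topological Markov shifts.

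Let $A$ be an $N\times N$ matrix with entries in $\{0,1\}$. Put
\[
\XA=\{(x_i)_{i\in\Z}\in\{1,\dots,N\}^{\Z}\mid A(x_i,x_{i+1})=1\text{ for all }i\},
\qquad \sA(x)_i=x_{i+1}.
\]
The \'etale groupoid $G_A^{s,u}\rtimes\Z^2$ of \cite{MaCJM} consists of the quadruples $(x,p,q,z)$ in $\XA\times\Z\times\Z\times\XA$ such that $z_i=x_{i+p}$ and $z_{-i}=x_{-i+q}$ for all large $i$. Its subgroupoid $\{p=q\}$ is $G_A^a\rtimes\Z$, whose elements are also written $(x,n,z)=(x,n,n,z)$. Its subgroupoid $\{p=q=0\}$ is the asymptotic equivalence relation $G_A^a$. We have cocycles $c_A(x,p,q,z)=(p,q)$ and $d_A(x,n,z)=n$. The asymptotic and the extended Ruelle algebras are
\[
\R_A=C^*(G_A^a\rtimes\Z),\qquad \WR_A=C^*(G_A^{s,u}\rtimes\Z^2).
\]
Both contain $C(\XA)$. The first carries the dual action $\rho^A$ of $\T$, and the second carries an action $\gamma^A$ of $\T^2$.

By work of Cuntz--Krieger \cite{CK} and Carlsen--Rout \cite{CR}, the conjugacy class of $(\XA,\sA)$ is characterized by the stabilized Cuntz--Krieger algebra with its diagonal and gauge action. K. Matsumoto \cite[Theorem 1.1]{MaJOT} obtained the following counterpart for Ruelle algebras, for irreducible non-permutation matrices. Asymptotic conjugacy is recalled in Definition \ref{def:ac}.

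\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For square matrices $A,B$ with entries in $\{0,1\}$ and nonempty shift spaces, the conditions below are equivalent.
\begin{enumerate}
\item $(\XA,\sA)$ is topologically conjugate to $(\XB,\sB)$.
\item $(\XA,\sA)$ is asymptotically conjugate to $(\XB,\sB)$.
\item Some isomorphism $\varphi:G_A^a\rtimes\Z\to G_B^a\rtimes\Z$ of \'etale groupoids satisfies $d_B\circ\varphi=d_A$.
\item Some isomorphism $\tilde\varphi:G_A^{s,u}\rtimes\Z^2\to G_B^{s,u}\rtimes\Z^2$ of \'etale groupoids satisfies $c_B\circ\tilde\varphi=c_A$.
\item Some $*$-isomorphism $\Phi:\R_A\to\R_B$ maps $C(\XA)$ onto $C(\XB)$ and satisfies $\Phi\circ\rho^A_t=\rho^B_t\circ\Phi$ for all $t\in\T$.
\item Some $*$-isomorphism $\tilde\Phi:\WR_A\to\WR_B$ maps $C(\XA)$ onto $C(\XB)$ and satisfies $\tilde\Phi\circ\gamma^A_{(r,s)}=\gamma^B_{(r,s)}\circ\tilde\Phi$ for all $(r,s)\in\T^2$.
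\end{enumerate}
\end{theorem}

The difficulty is to return from the algebras to the shifts. The proof in \cite{MaJOT} follows the chain
(vi) $\Rightarrow$ (v) $\Rightarrow$ (iii) $\Rightarrow$ (ii) $\Rightarrow$ (i).
Its first step identifies $\R_A$ with a fixed point algebra of $\WR_A$. The next two are imported from \cite{MaCJM}, where one proves that $G_A^a\rtimes\Z$ is essentially principal, applies Renault's reconstruction theorem \cite{Renault2}, and analyses the resulting groupoid isomorphism. The last step constructs two sliding block codes and computes their composites. A general equivariant reconstruction theorem is also available, due to Carlsen--Ruiz--Sims--Tomforde \cite{CRST}.

We use none of these results. Instead we look at one element, the unitary $U_B^*\Phi(U_A)$, where $U_A,U_B$ implement the shifts. It is fixed by the circle action, so it almost commutes with the projections which read a far away coordinate. It therefore commutes with them exactly, since distinct projections in $C(\XB)$ are at distance $1$ (Lemma \ref{lem:key}). A limit then gives the conjugacy (Proposition \ref{prop:limit}). This treats (v) and (vi) at once, and the other implications are formal.

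The two steps have antecedents. The conjugacy in Proposition \ref{prop:limit} is, up to a power of the shift, Matsumoto's block code \cite[Section 3]{MaJOT}, and he noted that only right tails are needed to build it. Writing it as a limit, which makes its invertibility immediate, is the wave operator method of scattering theory (see \cite{Nelson} for its use in dynamics). Lemma \ref{lem:key} is in the spirit of Putnam's asymptotic commutativity of the asymptotic algebra \cite{Putnam}, and of the fact that normalizers of an AF diagonal come from a finite stage up to a diagonal factor (see \cite{Power}). Its closest relative is a one-sided theorem of Conti--Hong--Szyma\'nski \cite{CHS}: an automorphism of $\OO_n$ preserving the diagonal and the core eventually commutes with the shift on the diagonal.

In the last section, which is not needed for Theorem \ref{thm:intro}, we apply the same limit to general Smale spaces and answer a question raised in \cite{MaFlip}.

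We write $\Zp=\{0,1,2,\dots\}$ and $\T=\mathbb{R}/2\pi\Z$, and we often omit the sign $\circ$ between maps.

\section{Preliminaries}

This section only fixes definitions. For $p,q\in\Z$ and $k\in\Zp$, let
\[
Z_A(p,q;k)=\{(x,p,q,z)\mid x,z\in\XA,\ z_i=x_{i+p}\text{ and }z_{-i}=x_{-i+q}\text{ for all }i\ge k\},
\]
topologized as a closed subset of $\XA\times\XA$. It is cut out of $Z_A(p,q;k+1)$ by a condition on finitely many coordinates, so it is clopen there. The groupoid $G_A^{s,u}\rtimes\Z^2$ is the disjoint union over $(p,q)$ of the inductive limits $\bigcup_k Z_A(p,q;k)$. Thus \emph{every $Z_A(p,q;k)$ is compact and open}. The product is
\[
(x,p,q,y)(y,p',q',z)=(x,p+p',q+q',z),
\]
and the unit space $Z_A(0,0;0)$ is identified with $\XA$. The subgroupoids $G_A^a\rtimes\Z$ and $G_A^a$ are clopen and carry the relative topology.

Let $\G_A$ be either $G_A^a\rtimes\Z$ or $G_A^{s,u}\rtimes\Z^2$. The algebra $C^*(\G_A)$ is the completion of the convolution algebra $C_c(\G_A)$ (see \cite{Renault1}). Our proofs apply equally to the full and to the reduced norm. For $f\in C(\XA)$ and $a\in C_c(\G_A)$, the convolution formula gives
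\begin{equation}\label{eq:comm}
(fa-af)(x,p,q,z)=(f(x)-f(z))\,a(x,p,q,z).
\end{equation}
The characteristic function $U_A$ of $Z_A(1,1;0)=\{(x,1,1,\sA x)\mid x\in\XA\}$ is a unitary in $C_c(\G_A)$, and
\begin{equation}\label{eq:U}
U_AfU_A^*=f\circ\sA\qquad\text{for }f\in C(\XA).
\end{equation}
The two actions are given on compactly supported functions by
\begin{equation}\label{eq:actions}
\begin{aligned}
(\rho^A_ta)(x,n,z)&=e^{\sqrt{-1}\,nt}\,a(x,n,z),\\
(\gamma^A_{(r,s)}a)(x,p,q,z)&=e^{\sqrt{-1}\,(ps-qr)}\,a(x,p,q,z).
\end{aligned}
\end{equation}

\begin{remark}
In \cite{MaJOT}, $\WR_A$ is realized as a corner of $\OO_{A^t}\otimes\OO_A$, and $\gamma^A$ is described as the product of the two gauge actions. This is the action \eqref{eq:actions}. Indeed, for words $\xi,\eta,\mu,\nu$ of lengths $k,l,m,n$, the generator $T_{\bar\xi}T_{\bar\eta}^*\otimes S_\mu S_\nu^*$ used there is the characteristic function of the compact open bisection formed by the elements
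\[
(u\xi.\mu w,\ m-n,\ l-k,\ u\eta.\nu w),
\]
where $u,w$ run over the admissible tails. The product of the gauge actions multiplies it by $e^{\sqrt{-1}((k-l)r+(m-n)s)}$, in agreement with \eqref{eq:actions}.
\end{remark}

\section{From asymptotic conjugacy to topological conjugacy}

We state Matsumoto's definition in coordinates.

\begin{definition}[{\cite[Definition 3.1]{MaJOT}}]\label{def:ac}
The shifts $(\XA,\sA)$ and $(\XB,\sB)$ are \emph{asymptotically conjugate} if there is a homeomorphism $h:\XA\to\XB$ such that $h$ has the two properties below, and so does $h^{-1}$ with $A$ and $B$ exchanged.
\begin{itemize}
\item[(a)] For some $K\in\Zp$, we have $h(\sA x)_i=h(x)_{i+1}$ for all $x\in\XA$ and $|i|\ge K$.
\item[(b)] For some continuous $m:G_A^a\to\Zp$, we have $h(x)_i=h(z)_i$ for all $(x,z)\in G_A^a$ and $|i|\ge m(x,z)$.
\end{itemize}
\end{definition}

We will need only half of (a). Say that $h:\XA\to\XB$ is \emph{equivariant on right tails} if there is $K\in\Zp$ such that
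\begin{equation}\label{eq:tail}
h(\sA x)_i=h(x)_{i+1}\qquad\text{for all }x\in\XA\text{ and }i\ge K.
\end{equation}

\begin{proposition}\label{prop:limit}
Let $h:\XA\to\XB$ be a homeomorphism such that $h$ and $h^{-1}$ are equivariant on right tails. Then $h_n=\sB^{n}h\sA^{-n}$ converges uniformly, as $n\to\infty$, to a topological conjugacy.
\end{proposition}

\begin{proof}
If $i+n\ge K$, then \eqref{eq:tail} gives
\[
h_{n+1}(x)_i=h(\sA^{-n-1}x)_{i+n+1}=h(\sA^{-n}x)_{i+n}=h_n(x)_i .
\]
So each coordinate of $h_n(x)$ becomes constant at a time independent of $x$, and $h_n$ converges uniformly to a continuous map $H$. For the same reason $h_n^{-1}=\sA^nh^{-1}\sB^{-n}$ converges uniformly to a continuous map $H'$.

Composition of continuous maps between compact metric spaces respects uniform limits. Letting $n\to\infty$ in
\[
h_n^{-1}h_n=\id,\qquad h_nh_n^{-1}=\id,\qquad h_{n+1}\sA=\sB h_n,
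\]
we obtain $H'=H^{-1}$ and $H\sA=\sB H$.
\end{proof}

\section{Isomorphisms of Ruelle algebras and conjugacy}

Let $\G_A,\G_B$ be either $G_A^a\rtimes\Z,\ G_B^a\rtimes\Z$ or $G_A^{s,u}\rtimes\Z^2,\ G_B^{s,u}\rtimes\Z^2$. Put $\kappa_t=\rho_t$ in the first case and $\kappa_t=\gamma_{(0,t)}$ in the second. In both cases
\[
(\kappa_ta)(x,p,q,z)=e^{\sqrt{-1}\,pt}\,a(x,p,q,z).
\]

\begin{lemma}\label{lem:key}
Let $\Phi:C^*(\G_A)\to C^*(\G_B)$ be a $*$-isomorphism which maps $C(\XA)$ onto $C(\XB)$ and intertwines $\kappa^A$ with $\kappa^B$. Let $h:\XA\to\XB$ be the homeomorphism with $\Phi(f)=f\circ h^{-1}$ for $f\in C(\XA)$. Then $h$ is equivariant on right tails.
\end{lemma}

\begin{proof}
The action $\kappa^B_t$ multiplies both $U_B$ and $\Phi(U_A)$ by $e^{\sqrt{-1}\,t}$, so it fixes the unitary $v=U_B^*\Phi(U_A)$. By \eqref{eq:U},
\[
vgv^*=g\circ\tau\quad\text{for }g\in C(\XB),\qquad\text{where }\tau=h\sA h^{-1}\sB^{-1}.
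\]

Choose $a\in C_c(\G_B)$ with $\|v-a\|<1/2$. Averaging $a$ over $\kappa^B$ preserves this inequality and multiplies $a$ by the characteristic function of $\{p=0\}$. We may thus assume that the support of $a$ is covered by finitely many sets $Z_B(0,q;k)$. Hence there is $K$ such that $a(y,p,q,w)\ne0$ implies $y_i=w_i$ for all $i\ge K$.

Fix $i\ge K$ and a symbol $b$, and let $e\in C(\XB)$ be the characteristic function of $\{y\mid y_i=b\}$. By \eqref{eq:comm}, $e$ commutes with $a$. Therefore
\[
\|e\circ\tau-e\|=\|vev^*-e\|=\|(v-a)e-e(v-a)\|<1 .
\]
Since $e$ takes only the values $0$ and $1$, this forces $e\circ\tau=e$. As $b$ was arbitrary, $\tau(y)_i=y_i$ for all $y\in\XB$ and $i\ge K$. Taking $y=\sB h(x)$ gives \eqref{eq:tail}.
\end{proof}

\begin{theorem}\label{thm:main}
Conditions \textup{(i)--(vi)} of Theorem \ref{thm:intro} are equivalent. This remains true if the intertwining relation in \textup{(vi)} is required only for $r=0$.
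\end{theorem}

\begin{proof}
(ii), (v) or (vi) $\Longrightarrow$ (i):
In each case there is a homeomorphism $h$ such that $h$ and $h^{-1}$ are equivariant on right tails. For (ii) this is part of the definition. For (v) and (vi), apply Lemma \ref{lem:key} to the given isomorphism and to its inverse; in (vi) this uses only $r=0$. Proposition \ref{prop:limit} now gives (i).

(i) $\Longrightarrow$ (ii) and (iv):
Let $h$ be a conjugacy. By uniform continuity and equivariance, there is $L$ such that $h(x)_i$ is a fixed function of $(x_{i-L},\dots,x_{i+L})$. Hence
\[
\tilde\varphi(x,p,q,z)=(h(x),p,q,h(z))
\]
maps $Z_A(p,q;k)$ continuously into $Z_B(p,q;k+L)$. So $\tilde\varphi$ is a continuous groupoid homomorphism with $c_B\circ\tilde\varphi=c_A$, and the same construction for $h^{-1}$ gives its inverse. This proves (iv). Moreover $h$ satisfies Definition \ref{def:ac} (a) with $K=0$, and (b) with
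\[
m(x,z)=L+\min\{k\mid (x,0,0,z)\in Z_A(0,0;k)\},
\]
which is continuous because the sets $Z_A(0,0;k)$ are clopen. The same holds for $h^{-1}$, which proves (ii).

(iv) $\Longrightarrow$ (iii):
Restrict $\tilde\varphi$ to the subgroupoid $\{p=q\}$.

(iii) $\Longrightarrow$ (v) and (iv) $\Longrightarrow$ (vi):
An isomorphism $\varphi:\G_A\to\G_B$ of \'etale groupoids induces the $*$-isomorphism $a\mapsto a\circ\varphi^{-1}$ of convolution algebras, and this extends to the $C^*$-algebras. It maps $C(\XA)$ onto $C(\XB)$ because $\varphi$ preserves units. By \eqref{eq:actions}, it intertwines the actions because $\varphi$ preserves the cocycles.
\end{proof}

\section{General Smale spaces}

For a Smale space $(X,\phi)$ we use the following standard description of the asymptotic groupoid (\cite{Putnam}, \cite[Section 2]{MaCJM}). It is the inductive limit $G_\phi^a$ of an increasing sequence of subspaces $G_\phi^{a,k}$ of $X\times X$, beginning with the diagonal. In particular, each compact subset of $G_\phi^a$ lies in some $G_\phi^{a,k}$. There are constants $C_\phi>0$ and $0<\lambda_\phi<1$ such that
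\begin{equation}\label{eq:contract}
\dist(\phi^nx,\phi^nz)\le C_\phi\lambda_\phi^{|n|-k}\qquad\text{for }(x,z)\in G_\phi^{a,k},\ |n|\ge k.
\end{equation}
The groupoid $G_\phi^a\rtimes\Z$ is topologized by the bijection $(x,n,z)\mapsto((x,\phi^{-n}z),n)$ onto $G_\phi^a\times\Z$, and $d_\phi(x,n,z)=n$.

\begin{theorem}\label{thm:smale}
Let $(X,\phi)$ and $(Y,\psi)$ be Smale spaces, and let $\varepsilon\in\{1,-1\}$. If an isomorphism $\varphi:G_\phi^a\rtimes\Z\to G_\psi^a\rtimes\Z$ of \'etale groupoids satisfies $d_\psi\circ\varphi=\varepsilon d_\phi$, then $(X,\phi)$ is topologically conjugate to $(Y,\psi^\varepsilon)$.
\end{theorem}

\begin{proof}
We have $\varphi(x,n,z)=(hx,\varepsilon n,hz)$ for a homeomorphism $h:X\to Y$. The set $\{(x,1,\phi x)\mid x\in X\}$ is compact, and so is its image under $\varphi$. Hence all pairs $(hx,\psi^{-\varepsilon}h\phi x)$ lie in a single $G_\psi^{a,k}$. Put $h_n=\psi^{\varepsilon n}h\phi^{-n}$. For $n\ge k$ and $x'=\phi^{-n-1}x$, the estimate \eqref{eq:contract} gives
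\[
\dist(h_{n+1}x,h_nx)
=\dist\bigl(\psi^{\varepsilon(n+1)}(hx'),\ \psi^{\varepsilon(n+1)}(\psi^{-\varepsilon}h\phi x')\bigr)
\le C_\psi\lambda_\psi^{n+1-k}.
\]
Thus $h_n$ converges uniformly. The same argument for $\varphi^{-1}$ and the compact set $\{(y,\varepsilon,\psi^\varepsilon y)\mid y\in Y\}$ shows that $h_n^{-1}$ converges uniformly. Since $h_{n+1}\phi=\psi^\varepsilon h_n$, the limit of $h_n$ is a conjugacy, as in the proof of Proposition \ref{prop:limit}.
\end{proof}

For infinite irreducible Smale spaces, the hypothesis with $\varepsilon=1$ is equivalent to asymptotic conjugacy \cite[Theorem 6.4]{MaCJM}, and the hypothesis for some $\varepsilon$ is equivalent to asymptotic flip conjugacy \cite{MaFlip}. For these spaces, therefore, asymptotic conjugacy implies topological conjugacy, and asymptotic flip conjugacy implies flip conjugacy. The latter implication is posed as an open question in \cite[Section 1]{MaFlip}.

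\end{document}
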